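# A short proof of the Calegari–Dunfield theorem on tight laminations and circle actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari and Dunfield proved that the fundamental group of a closed atoroidal 3-manifold containing a tight essential lamination with solid torus guts acts faithfully on the circle. We give a short proof that uses neither their Filling Lemma nor Thurston's universal circle. It does not need atoroidality.

## 1. Introduction

**Theorem.** *Let $M$ be a closed connected 3-manifold containing a tight essential lamination whose guts, if any, are solid tori. Then $\pi_1(M)$ embeds in $\mathrm{Homeo}^+(S^1)$.*

**Previous work.** For atoroidal $M$, this is the main theorem of Calegari and Dunfield [CD, Theorem 3.2]. Their proof has three parts.

1. The Filling Lemma [CD, §4] adds leaves until every complementary region is an ideal polygon bundle over the circle. It uses branched surfaces, generic representations into $\widetilde{\mathrm{PSL}_2\mathbb R}$, an infinite inductive gluing of foliated annuli, and a quasi-isometric model showing that tightness survives.
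2. The leaf space of the filled lamination is embedded in a disc, which gives the action. Atoroidality gives faithfulness.
3. Laminations without guts are handled by Thurston's universal circle [CD, §§5–6].

The route through the Filling Lemma is the only one I know of in the literature. Hamm [H] extended it to a wider class of laminations; see the survey [BK]. Boyer, Gordon and Hu [BGH] developed part 2 in terms of cyclically ordered trees, for laminations whose complementary regions are already polygon bundles.

**What is new.** The circle action needs only one consequence of filling: an invariant circular order on the boundary leaves of each complementary region in the universal cover. Proposition 3 constructs such an order directly, for the unfilled region. A developing map sends the boundary leaves to a circle, and a Bass–Serre argument breaks the ties. This replaces part 1.

We then order one orbit of directions in the leaf space, rather than its ends. This treats laminations with and without guts at once, so part 3 disappears. As a by-product, atoroidality is not needed.

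The idea of assembling local circular orders along the leaf space comes from [GK] and [CD]. The two lemmas of §3 are known, and we include their proofs. For orientable $M$, the only outside inputs are the basic facts about laminations in §2, elementary facts about surfaces and ordered sets, and Bass–Serre theory [S].

## 2. Definitions and background

Let $\Lambda$ be an essential lamination of $M$, let $G=\pi_1(M)$, and let $\widetilde\Lambda$ be the lift of $\Lambda$ to the universal cover $\widetilde M$. Complementary regions are completed in their path metrics. As usual, we thicken any isolated leaf to an $I$-bundle of parallel leaves. This changes neither the complementary regions nor tightness. Subscripts on groups denote stabilizers.

### Guts

A complementary region $C$ has *solid torus guts* if finitely many disjoint, properly embedded, $\pi_1$-injective annuli cut it into *pages* and *guts* as follows, each annulus having a page on one side and a gut on the other.

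- A *page*, or interstitial region, is an $I$-bundle over a connected surface. Its $\partial I$-bundle lies in $\partial C$, and the rest of its boundary consists of cutting annuli. The base need not be compact, orientable, or of finite type.
- A *gut* is a solid torus fibred over the circle by $2n$-gons, $n\ge2$, whose sides lie alternately in $\partial C$ and in the cutting annuli.

We allow $C$ to be a single page. This is the hypothesis as spelled out in [CD, Lemma 4.1], where the guts are called neutered ideal polygon bundles. Every solid torus cut off by essential annuli has this form. Indeed, if it meets $k$ annuli, each winding $p$ times around it, then $n=kp$, and $n=1$ would make the annulus boundary parallel.

### The leaf space

The points of the *leaf space* $L$ are the closed complementary regions of $\widetilde\Lambda$ and the leaves that bound no such region. The lamination is *tight* if $L$ is Hausdorff. We use the following standard facts, which are also the starting point of [CD].

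**(F1)** [GO] The cover $\widetilde M$ is homeomorphic to $\mathbb R^3$, and the leaves of $\widetilde\Lambda$ are properly embedded planes. Each complementary region of $\widetilde\Lambda$ is the universal cover of a complementary region $C$ of $\Lambda$, and its stabilizer is $\pi_1(C)$.

**(F2)** [GO, GK] The space $L$ is an $\mathbb R$-order tree on which $G$ acts. A *direction* at $x\in L$ is a germ of segments starting at $x$. The directions at a leaf correspond to its two sides. The directions at a complementary region correspond to its boundary leaves.

**(F3)** [GK, §3; RS, §3] A Hausdorff $\mathbb R$-order tree is a tree in the ordinary sense: two points are joined by a unique segment, and finitely many points span a finite simplicial tree.

## 3. Two lemmas on orders

A *circular order* on a set $X$ is an alternating function $c\colon X^3\to\{0,\pm1\}$ that is nonzero exactly on triples of distinct points and satisfies

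$$c(x_2,x_3,x_4)-c(x_1,x_3,x_4)+c(x_1,x_2,x_4)-c(x_1,x_2,x_3)=0. \tag{$*$}$$

The left side of $(*)$ is alternating in the four points. So it suffices to check $(*)$ for distinct points, listed in any one order.

We use two routine constructions.

- *Transport.* Suppose a group permutes a family of sets. To order them equivariantly, choose a stabilizer-invariant order on one set from each orbit, and translate it.
- *Refinement.* Suppose $X$ is circularly ordered and each fibre of a map $Y\to X$ is linearly ordered. Replacing each point of $X$ by its fibre, listed in increasing order, gives a circular order on $Y$. Any group preserving the data preserves this order.

The first lemma is the Burns–Hale criterion [BH], in a relative form essentially due to Antolín, Dicks and Šunić [ADS].

**Lemma 1.** *Let a group $K$ act on a set $F$. Suppose that whenever a finitely generated subgroup $J\le K$ does not fix a point $y\in F$, there is a nonzero homomorphism $J\to\mathbb Z$ vanishing on $J_y$. Then $F$ has a $K$-invariant linear order.*

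*Proof.* We can order the set of orbits arbitrarily, so assume $F=Ky$. For $A\subset K$, call a function $s\colon A\to\{0,\pm1\}$ *good* if the following hold whenever the elements involved lie in $A$:

- $s(g)=0$ if and only if $gy=y$;
- $s(g^{-1})=-s(g)$;
- if $s(g)\ge0$ and $s(h)\ge0$, then $s(gh)\ge0$.

We show by induction on $|A|$ that every finite $A$ has a good function. If $A\subset K_y$, take $s=0$. Otherwise choose a nonzero homomorphism $\varphi\colon\langle A\rangle\to\mathbb Z$ vanishing on $\langle A\rangle_y$. Take a good function on the smaller set $A\cap\ker\varphi$, and extend it by $s=\operatorname{sign}\varphi$. The first two conditions are clear. For the third, $\varphi(g),\varphi(h)\geq 0$, so either $\varphi(gh)>0$ or all three elements lie in $\ker\varphi$.

By compactness of $\{0,\pm1\}^K$, there is a good function on $K$. Declare $gy\le hy$ if $s(g^{-1}h)\ge0$. The three conditions make this a well-defined invariant linear order. ∎

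The second lemma is standard; compare [C, §2.2].

**Lemma 2.** *Let a countable group $G$ preserve a circular order on a set $X$. If $G_x$ has a left-invariant linear order for some $x\in X$, then $G$ embeds in $\mathrm{Homeo}^+(S^1)$.*

*Proof.* Map $G\times\mathbb Q$ to $X$ by $(g,q)\mapsto gx$. Within a fibre, put $(g,q)<(h,r)$ if $g^{-1}h>1$ in $G_x$, or if $g=h$ and $q<r$. Refinement gives a circular order on $G\times\mathbb Q$ that is invariant under the free action of $G$ on the first factor.

This order is countable and dense, so it is isomorphic to $\mathbb Q/\mathbb Z$ by Cantor's theorem. Every automorphism of the circularly ordered set $\mathbb Q/\mathbb Z$ extends uniquely to an orientation-preserving homeomorphism of $\mathbb R/\mathbb Z$. ∎

## 4. Ordering the boundary leaves of a complementary region

**Proposition 3.** *Let $C$ be an orientable complementary region with solid torus guts. Then the set $Y$ of boundary leaves of its universal cover $\widetilde C$ has a circular order invariant under $H=\pi_1(C)$.*

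*Proof.* The annuli lift to *strips*. These cut $\widetilde C$ into *pieces*, which are universal covers of pages and guts. Let $T$ be the graph with a vertex for each piece and an edge for each strip. It is a tree because $\widetilde C$ is simply connected. The group $H$ acts on $T$ without inversions, since each edge joins a page to a gut.

A *face* of a piece $v$ is a component of $v\cap\partial\widetilde C$. A lifted page $\widetilde\Sigma\times I$ has two faces. A lifted gut is a $2n$-gon times $\mathbb R$, with $n$ faces alternating with $n$ strips.

Orient the polygon fibres of each gut of $C$, and lift these orientations. The faces of every piece are now cyclically ordered, $H$-equivariantly. When there are two faces, each is the successor of the other.

**Step 1: map $Y$ to a circle.** For each piece $v$, form an oriented circle $S_v$ with one vertex for each face of $v$, and an edge of length one from each face to its successor.

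Suppose pieces $v$ and $w$ share a strip. Its two boundary lines lie in distinct faces $a,b$ of $v$, and in corresponding distinct faces $a',b'$ of $w$. Identify $S_v$ with $S_w$ by the unique orientation-preserving homeomorphism that sends $a$ to $a'$, sends $b$ to $b'$, and is affine on each of the two arcs between $a$ and $b$.

Since $T$ is a tree, these maps identify all the $S_v$ with a single oriented circle $S$. The construction is natural, so $H$ acts on $S$ preserving orientation.

Faces that meet along a line give the same point of $S$. Each boundary leaf is a connected union of faces, so we obtain an equivariant map
$$f\colon Y\to S.$$
We record two properties.

**(a)** *Distinct leaves that meet a common piece have distinct images under $f$.* Indeed, if the piece is $v$, they give distinct vertices of $S_v$.

**(b)** *If $h\in H_v$ fixes a point of $S$, then $h$ preserves every face of $v$. If $v$ is a gut, then $h$ also preserves every strip of $v$.* Indeed, $h$ acts on $S_v$ as a rotation, and a rotation with a fixed point is trivial. For a gut, $h$ permutes the $2n$ faces and strips cyclically, so if it preserves one it preserves all.

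**Step 2: break the ties.** Fix $p\in S$, and put $K=H_p$ and $F=f^{-1}(p)$. By transport and refinement, it suffices to find a $K$-invariant linear order on $F$. We apply Lemma 1. Let $J\le K$ be a finitely generated subgroup that does not fix $y\in F$. We must find a nonzero homomorphism $J\to\mathbb Z$ vanishing on $J_y$.

The pieces that meet $y$ span a subtree $T_y\subset T$, because $y$ is connected. By (a), the subtrees belonging to distinct leaves of the orbit $Jy\subset F$ are disjoint. Collapse each of them to a vertex. In the resulting tree, $T_y$ becomes a vertex $u$ with $J_u=J_y$.

Let $T'$ be the convex hull of $Ju$. It is the union of the $J$-translates of the segments $[u,gu]$, where $g$ runs over a finite generating set of $J$. Hence $Q=J\backslash T'$ is a finite graph. It has at least one edge, since $J$ does not fix $u$.

If $Q$ is not a tree, Bass–Serre theory gives a surjection from $J$ to the nontrivial free group $\pi_1(Q)$ that kills all vertex stabilizers. Composing with a surjection to $\mathbb Z$ finishes this case.

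If $Q$ is a tree, lift it to a subtree of $T'$ containing $u$. Choose a terminal vertex $v\ne u$ of this lift, and let $e$ be its edge. Then
$$J=J_v*_{J_e}J',\qquad J_y\le J',$$
where $J'$ is generated by the stabilizers of the other vertices of the lift. So it suffices to find a nonzero homomorphism $J_v\to\mathbb Z$ vanishing on $J_e$, and extend it by zero on $J'$.

Since $v\notin Ju$, the vertex $v$ is an uncollapsed piece, and $e$ is one of its strips. Moreover $v$ lies between two points of $Ju$, so it has at least two edges in $T'$. These edges form one $J_v$-orbit, because the image of $v$ is terminal in $Q$. Thus $J_e\ne J_v$.

The group $J_v$ fixes $p$. By (b), $v$ must therefore be a page $\widetilde\Sigma\times I$, and $J_v$ preserves both its faces. Since $C$ is orientable, the quotient of one face by $J_v$ is an orientable surface $R$. We have $\pi_1(R)=J_v$, and the strip $e$ gives a boundary component $\beta$ of $R$ with $\pi_1(\beta)=J_e$. In particular, $J_v$ is a nontrivial free group, and $J_e$ is trivial or infinite cyclic.

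If $J_e$ is trivial, or if $J_v$ has rank at least two, abelianizing $J_v$ gives the required homomorphism. Otherwise $R$ is orientable with fundamental group $\mathbb Z$, so its interior is an annulus, and $\beta$ is an essential boundary circle. But then $\beta$ generates $\pi_1(R)$, contradicting $J_e\ne J_v$. ∎

## 5. Proof of the theorem

Suppose first that $M$ is orientable.

**Local orders.** By (F1), (F2), Proposition 3 and transport, the directions at each point of $L$ can be circularly ordered, $G$-equivariantly. At a point that is a leaf there are only two directions, so there is nothing to choose.

**A circularly ordered orbit.** Fix any direction $d_0$ at any point of $L$, and let $X=Gd_0$. For each $d\in X$, attach a new edge to $L$ at the base point of $d$, and call its free endpoint $d^*$. In the circular order at that base point, insert the direction of the new edge immediately after $d$. The group $G$ acts on the enlarged tree and preserves its local circular orders.

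Let $d_1,d_2,d_3\in X$ be distinct. By tightness and (F3), the endpoints $d_1^*,d_2^*,d_3^*$ span a tripod. Define $c(d_1,d_2,d_3)$ to be the circular order of its three legs at its centre. Set $c=0$ on all other triples. This function is alternating and $G$-invariant.

To check $(*)$, consider the finite tree spanned by four distinct endpoints. There are two possibilities.

- It has one branch point, of valence four. Then $(*)$ is the same identity for the circular order at that point.
- It has two branch points, of valence three. Label the endpoints so that the arc between the branch points separates $d_1^*,d_2^*$ from $d_3^*,d_4^*$. Then
$$c(d_2,d_3,d_4)=c(d_1,d_3,d_4),\qquad c(d_1,d_2,d_4)=c(d_1,d_2,d_3),$$
because in each equation the two tripods have the same centre and the same directions there. So $(*)$ holds.

Thus $G$ preserves a circular order on $X$.

**The stabilizer.** By (F2), the group $G_{d_0}$ preserves a leaf of $\widetilde\Lambda$ and one of its sides. It therefore acts on this plane freely, properly discontinuously, and preserving orientation. So every nontrivial finitely generated subgroup of $G_{d_0}$ is the fundamental group of an orientable surface, and hence surjects onto $\mathbb Z$.

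Lemma 1, applied to the action of $G_{d_0}$ on itself, gives a left-invariant linear order on $G_{d_0}$. Lemma 2 now embeds $G$ in $\mathrm{Homeo}^+(S^1)$. This proves the theorem for orientable $M$, which is the setting of [CD, Theorem 3.2].

**The non-orientable case.** If $M$ is non-orientable, then $\chi(M)=0$ and $b_3(M)=0$ give $b_1(M)>0$. Also, $M$ is $\mathbb P^2$-irreducible, because $\widetilde M\cong\mathbb R^3$. The fundamental group of a compact, connected, $\mathbb P^2$-irreducible 3-manifold with $b_1>0$ has a left-invariant linear order [BRW, Theorem 1.1]. Apply Lemma 2 with $X$ a single point. ∎
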